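\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\title[Isoperimetric sets are not nested]{Isoperimetric sets in most convex bodies are not nested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stredulinsky and Ziemer proved that the subsets of least perimeter and given volume in a convex body increase with the volume, provided that the body is planar or satisfies a great circle condition. We show that in every dimension $n\ge3$ this property fails for an open and dense set of convex bodies. We also determine how badly it can fail. In a smooth uniformly convex body, nearly spherical minimizers can be made to visit any prescribed finite sequence of points in an affine subspace of codimension two, so that arbitrarily many of them can be pairwise disjoint. Conversely, in strictly convex bodies no other limiting configuration occurs.
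\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with nonempty interior. For $0<v<|K|$ we study the problem
\begin{equation}\label{eq:problem}
I_K(v):=\min\{P(E):E\subset K,\ |E|=v\}.
\end{equation}
Here $P$ is the perimeter in $\R^n$, so the part of $\partial E$ that lies on $\partial K$ is counted. The minimizers are the \emph{isoperimetric sets} of $K$, and $\M_K(v)$ denotes the family of those of volume $v$. Inclusions between sets of finite perimeter are understood up to null sets.

Let $r_K$ be the inradius of $K$, and put $v_K:=\omega_nr_K^n$, where $\omega_n=|B_1|$. A ball of radius $r_K$ in $K$ is called an \emph{inball}. For $v\le v_K$ the isoperimetric sets are balls, so the interesting range is $v>v_K$.

Three properties of the minimizers have been investigated: convexity, uniqueness, and monotonicity in $v$ with respect to inclusion. Stredulinsky and Ziemer \cite{SZ} established all three in two cases, namely when $n=2$ and when a great circle (an equator) of an inball lies on $\partial K$. Here uniqueness and monotonicity hold once $v$ is at least the volume of the union of the inballs. For a general convex body, the three properties hold as soon as $v$ is at least the volume of the Cheeger set, by the work of Alter, Caselles and Chambolle \cite{ACC} and of Alter and Caselles \cite{AC}. Rosales \cite{R} proved convexity in bodies of revolution. For the companion problem of Almgren, in which the container is replaced by a convex potential, see \cite{FM,DPG} and the recent paper \cite{LM} on large volumes.

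Monotonicity is what allows the minimizers to be stacked into the level sets of one function, which then has least total variation in its rearrangement class. Between the inball and the Cheeger set, the results above leave the following question.

\smallskip
{\it Can the isoperimetric sets of an arbitrary convex body be chosen so that they increase with the volume?}
\smallskip

We prove that for $n\ge3$ the answer is negative for almost every body, in the sense of category, and we describe exactly how far the minimizers can wander. Bodies of revolution are a natural place to look for individual examples, and we do not claim that no such example has been noticed before. To our knowledge the three theorems below are new. We neither use nor prove convexity or uniqueness of the minimizers: every statement holds for all of them.

\subsection{The one-sided contact condition}

We use a strong form of failure, which no selection of minimizers can repair.

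\begin{definition}\label{def:nonnested}
A convex body $K$ is \emph{non-nested} if there are volumes $v_K<v_1<v_2<|K|$ such that
$$
|E_1\setminus E_2|>0\qquad\text{for all }E_1\in\M_K(v_1),\ E_2\in\M_K(v_2).
$$
\end{definition}

The following sufficient condition is opposite in spirit to the great circle condition.

\begin{definition}\label{def:onesided}
A convex body $K$ has \emph{one-sided contact} if it has a unique inball $B$, and $\partial B\cap\partial K$ is the union of a finite set and a compact set of positive $\mathcal H^{n-1}$-measure that lies in an open hemisphere of $\partial B$.
\end{definition}

\subsection{Main theorems}

The space of convex bodies carries the Hausdorff distance $d_H$.

\begin{theorem}\label{thm:generic}
Let $n\ge3$. Every convex body with one-sided contact is non-nested. The non-nested bodies form an open and dense subset of the space of convex bodies in $\R^n$.
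\end{theorem}

The second theorem shows that the positions of the minimizers can be prescribed. A convex body is \emph{smooth and uniformly convex} if its boundary is of class $C^\infty$ and has positive principal curvatures.

\begin{theorem}\label{thm:itinerary}
Let $n\ge3$ and $\varepsilon\in(0,1)$. Let $a_0,\dots,a_N$ be points, not necessarily distinct, of an affine subspace of $\R^n$ of codimension two. Then there are a smooth uniformly convex body $K$ with $r_K=1$ and volumes
$$
\omega_n=v_0<v_1<\dots<v_N<\omega_n+\varepsilon
$$
such that, for $j=0,\dots,N$,
$$
B_{1-\varepsilon}(a_j)\subset E\subset B_{1+\varepsilon}(a_j)\qquad\text{for every }E\in\M_K(v_j).
$$
\end{theorem}

Taking widely spaced points on a line gives the following.

\begin{corollary}\label{cor:disjoint}
Let $n\ge3$, $N\ge1$ and $D>0$. There are a smooth uniformly convex body of inradius one and $N$ volumes larger than $\omega_n$ with the following property. Isoperimetric sets having two different volumes from this list are at distance at least $D$ from each other and from the inball.
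\end{corollary}

The restriction on the points in Theorem~\ref{thm:itinerary} is necessary. Recall that a convex body is \emph{strictly convex} if its boundary contains no segment.

\begin{theorem}\label{thm:converse}
Let $n\ge2$, and let $K_m\subset\R^n$ be strictly convex bodies with $r_{K_m}=1$. For $j=0,\dots,N$, let $E_{j,m}$ be isoperimetric sets of $K_m$ with $|E_{j,m}|\ge\omega_n$, and suppose that $E_{j,m}\to B_1(a_j)$ in $L^1$. Then $a_0,\dots,a_N$ lie in an affine subspace of codimension two.
\end{theorem}

For $n=2$ the conclusion is that the points coincide, in agreement with \cite{SZ}.

\subsection{Mechanism of the construction}

Theorem~\ref{thm:generic} rests on the fact that points have zero capacity on $\Sph$ when $n\ge3$. When the volume is raised slightly above $v_K$, an isolated contact point can be avoided by a dent of negligible cost. An extended contact region cannot. The minimizer therefore behaves, to first order, like a larger ball that has moved away from the extended region, and such a ball does not contain the inball.

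For Theorem~\ref{thm:itinerary} we start from a flat slab, in which minimizers translate freely. We intersect it with a slightly tilted slab whose width is a slowly varying concave function of the variables along the common axis. This produces a channel that accommodates a minimizer of volume $v_N$ only near its widest point $a_N$, but that is not felt at all by minimizers of volume sufficiently close to $\omega_n$. We then repeat the operation for $a_{N-1}$, with a tilt so small that the minimizer already placed hardly moves, and so on. One dimension is used for the thickness of the slab and one for the tilt, which accounts for the codimension.

Antonelli and Glaudo \cite{AG} used the flexibility of convex sets in dimension at least three, in a different way, to rule out the existence of minimizers of the \emph{relative} perimeter in certain unbounded convex sets.

\subsection*{Organization}
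Section~\ref{sec:prelim} collects the quoted results and proves the compactness and roundness properties that we need. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}. The channel is built in Section~\ref{sec:channel}, and Theorem~\ref{thm:itinerary} follows in Section~\ref{sec:induction}. Section~\ref{sec:converse} contains the proof of Theorem~\ref{thm:converse} and a consequence for rearrangements.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Maggi} for sets of finite perimeter. We write $\spt E$ for the support of the measure $\chi_E\,dx$. If $K$ is closed and $E\subset K$ up to a null set, then $\spt E\subset K$. The first quoted result is the sharp quantitative isoperimetric inequality.

\begin{theorem}[\cite{FMP}]\label{thm:FMP}
If $E\subset\R^n$ has finite perimeter and $|E|=|B_\rho|$, with $1\le\rho\le2$, then there is $c\in\R^n$ such that
$$
|E\triangle B_\rho(c)|^2\le C(n)\bigl(P(E)-P(B_\rho)\bigr).
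$$
\end{theorem}

We say that $E$ is \emph{critical} in an open set $U$ if, for some constant $H$,
\begin{equation}\label{eq:critical}
\int_{\partial^*E}\operatorname{div}_EX\,d\mathcal H^{n-1}=H\int_{\partial^*E}X\cdot\nu_E\,d\mathcal H^{n-1}
\qquad\text{for all }X\in C_c^\infty(U;\R^n).
\end{equation}
By the usual Lagrange multiplier argument \cite[Chapter 17]{Maggi}, this is the case if $E$ minimizes the perimeter among its images of the same volume under diffeomorphisms that are close to the identity and supported in $U$. The second quoted result is Alexandrov's theorem without regularity assumptions.

\begin{theorem}[\cite{DM}]\label{thm:DM}
A set of finite perimeter and finite positive volume that is critical in $\R^n$ is a finite union of disjoint open balls of equal radii.
\end{theorem}

\subsection{Compactness}

A homothety of ratio at most one, centered at a point of $K$, maps $K$ into itself. Hence
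\begin{equation}\label{eq:monotone}
P(F)\ge I_K(v)\qquad\text{whenever }F\subset K,\ |F|\ge v.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $K_m\to K$ be convex bodies, let $v_m\to v\in(0,|K|)$, and let $E_m\in\M_{K_m}(v_m)$. Then a subsequence of $E_m$ converges in $L^1$ to a member of $\M_K(v)$.
\end{lemma}

\begin{proof}
We may assume that $0$ is interior to $K$. Let $E\in\M_K(v)$. As $|E|<|K|$, there is an interior point $p$ of $K$ at which $E$ has density zero. For small $\rho$ the set $F=E\cup B_\rho(p)\subset K$ satisfies $|F|>v$ and $P(F)\le I_K(v)+P(B_\rho)$. Fix $t<1$ with $|tF|>v$. For large $m$ we have $tK\subset K_m$ and $|tF|\ge v_m$, so $P(E_m)\le P(F)$ by \eqref{eq:monotone}. Letting $\rho\to0$ gives $\limsup P(E_m)\le I_K(v)$. The lemma follows from compactness in $BV$ and the lower semicontinuity of the perimeter.
\end{proof}

\subsection{Nearly spherical sets}

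A set $E$ will be called \emph{$\sigma$-round about $c$} if
$$
B_{1-\sigma}(c)\subset E\subset B_{1+\sigma}(c).
$$
The next lemma is obtained by the standard truncation argument. We include the proof because we need it uniformly in the container.

\begin{lemma}\label{lem:round}
For all $d,\sigma>0$ there is $\delta=\delta(n,d,\sigma)>0$ with the following property. If $r_K=1$, $\diam K\ge2+4d$ and $\omega_n\le v<\omega_n+\delta$, then every $E\in\M_K(v)$ is $\sigma$-round about some point.
\end{lemma}

\begin{proof}
We may assume $\sigma\le1/2$. In this proof $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in $K$ and $E$. Put $\gamma=n\omega_n^{1/n}$.

Intersecting $K$ with a ball concentric with an inball, we find a convex subset of volume $v$ that contains a unit ball. Such a convex set lies in the concentric ball of radius $1+o(1)$, so $P(E)\le n\omega_n+o(1)$. By Theorem~\ref{thm:FMP}, after a translation, $|E\triangle B_1|=o(1)$. It follows that $B_{1-\sigma/2}\subset K$ for small $\delta$. Indeed, otherwise a hyperplane would separate $K$ from a cap of $B_1$ of fixed volume.

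\emph{The inner inclusion.} Let $\mu(t)=|B_t\setminus E|$ for $t\le1-\sigma/2$. By \eqref{eq:monotone} we have $P(E\cup B_t)\ge P(E)$, which means that $P(E;B_t)\le\mu'(t)$ for almost every $t$. The isoperimetric inequality gives
$$
\gamma\,\mu(t)^{(n-1)/n}\le P(B_t\setminus E)\le2\mu'(t).
$$
If $\mu(1-\sigma)>0$, integration yields $\mu(1-\sigma/2)^{1/n}\ge\gamma\sigma/(4n)$, which is false for small $\delta$. Thus $B_{1-\sigma}\subset E$.

\emph{The outer inclusion.} Now let $\mu(t)=|E\setminus B_t|$ and $F=E\cap B_t$, for $t\ge1$. We first restore the volume of $F$. There is a unit vector $e$ with $(1+2d)e\in K$. Put $\rho=d/(2+4d)$. Since $K$ is convex and contains $B_{1/2}$, it contains $B_\rho(se)$ for $0\le s\le1+d$. The first of these balls lies in $F$, and the last is disjoint from $B_1$. By continuity, if $\delta$ is small, one of them, say $D$, satisfies $|D\setminus F|=\mu(t)$.

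We have $P(D)=\frac n\rho|D|$, and $P(F\cap D)\ge\frac n\rho|F\cap D|$ by the isoperimetric inequality. Therefore
$$
P(E)\le P(F\cup D)\le P(F)+P(D)-P(F\cap D)\le P(F)+\frac n\rho\,\mu(t).
$$
For almost every $t$ we also have $P(F)+P(E\setminus B_t)=P(E)+2|\mu'(t)|$, and so
$$
\gamma\,\mu(t)^{(n-1)/n}\le2|\mu'(t)|+\frac n\rho\,\mu(t).
$$
Because $\mu=o(1)$, the last term is at most half of the left-hand side. If $\mu(1+\sigma)>0$, integration yields $\mu(1)^{1/n}\ge\gamma\sigma/(4n)$, which again is false for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $E$ be a set of finite perimeter that is $\frac14$-round about some point. Suppose that $E$ is critical in each of two open sets $U_1,U_2$, that $\spt E\subset U_1\cup U_2$, and that $P(E;U_1\cap U_2)>0$. Then $E$ is a ball.
\end{lemma}

\begin{proof}
There is a field $X$ supported in $U_1\cap U_2$ with $\int_{\partial^*E}X\cdot\nu_E\ne0$, so the constant in \eqref{eq:critical} is the same for $U_1$ and $U_2$. A partition of unity shows that $E$ is critical in $\R^n$. By Theorem~\ref{thm:DM}, $E$ is a finite union of disjoint equal balls. A ball with finitely many points removed is connected, so one of these balls contains a ball of radius $3/4$. Two disjoint balls of that size do not fit in a ball of radius $5/4$.
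\end{proof}

Finally we recall the second order expansion used by Fuglede \cite{F}. For $u\in C^\infty(\Sph)$, with mean value $\bar u$, set
$$
\mathcal Q(u):=\int_{\Sph}\bigl(|\nabla u|^2-(n-1)(u-\bar u)^2\bigr)\,d\mathcal H^{n-1}.
$$
Linear functions are eigenfunctions of $-\Delta_{\Sph}$ with eigenvalue $n-1$. Hence $\mathcal Q(u)$ does not change when an affine function is added to $u$.

\begin{lemma}\label{lem:expansion}
Let $G_t=\{r\xi:\xi\in\Sph,\ 0\le r\le1+tu(\xi)\}$, and define $\rho_t$ by $|B_{\rho_t}|=|G_t|$. Then, as $t\to0$,
$$
\rho_t=1+t\bar u+O(t^2),\qquad P(G_t)-P(B_{\rho_t})=\frac{t^2}2\,\mathcal Q(u)+O(t^3).
$$
\end{lemma}

\begin{proof}
Bars denote averages over $\Sph$. From $\rho_t^n=\overline{(1+tu)^n}$ we obtain
$$
\rho_t^{n-1}=1+(n-1)t\bar u+\frac{n-1}2\,t^2\bigl((n-1)\overline{u^2}-\bar u^2\bigr)+O(t^3).
$$
The area element of $\partial G_t$ is $(1+tu)^{n-2}\sqrt{(1+tu)^2+t^2|\nabla u|^2}$, and its average is
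$$
1+(n-1)t\bar u+\frac{t^2}2\Bigl((n-1)(n-2)\overline{u^2}+\overline{|\nabla u|^2}\Bigr)+O(t^3).
$$
Subtracting the two expansions proves the lemma.
\end{proof}

\section{Construction of counterexamples}

\subsection{Bodies with one-sided contact}\label{sec:generic}

\begin{proposition}\label{prop:inball}
Let $n\ge3$, and let $K$ have one-sided contact. Then there is $v_2\in(v_K,|K|)$ such that no member of $\M_K(v_2)$ contains the inball.
\end{proposition}

\begin{proof}
We may assume that the inball is $B_1$. Write $\Sph\cap\partial K=Z\cup U$, where $Z$ is finite and $U$ is the compact set of Definition~\ref{def:onesided}. A hyperplane meets $\Sph$ in a null set. Hence the functions $1,\xi_1,\dots,\xi_n$ are linearly independent in $L^1(U)$, and
$$
\beta:=\min_{b\in\R^n}\int_U|1+b\cdot\xi|\,d\mathcal H^{n-1}>0.
$$
Since $U$ is a compact subset of an open hemisphere, there is a linear function $\ell$ with $1+\ell<0$ on $U$.

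Let $\eta>0$ be small. Finite subsets of $\Sph$ have zero $H^1$-capacity, because $n-1\ge2$. So there is a smooth function $\chi\ge0$ with $\|\chi\|_{H^1(\Sph)}\le\eta$ and $\chi>1+\ell$ on $Z$. The function $u=1+\ell-\chi$ satisfies
$$
u<0\ \text{ on }Z\cup U,\qquad \tfrac12\le\bar u\le1,\qquad \mathcal Q(u)=\mathcal Q(\chi)\le\eta^2.
$$
The radial function of $K$ is continuous, is at least $1$ everywhere, and exceeds $1$ on the compact set $\{u\ge0\}$. Consequently, for small $t>0$, the set $G_t$ of Lemma~\ref{lem:expansion} lies in $K$, and $\omega_n<|G_t|<|K|$.

Suppose that, for a sequence $t\to0^+$, some $E_t\in\M_K(|G_t|)$ contains $B_1$. Since $P(E_t)\le P(G_t)$, Lemma~\ref{lem:expansion} and Theorem~\ref{thm:FMP} provide points $c_t$ with
\begin{equation}\label{eq:close}
|E_t\triangle B_{\rho_t}(c_t)|\le C(n)\,\eta t.
\end{equation}
In particular $|B_1\setminus B_{\rho_t}(c_t)|=O(t)$, and therefore $|c_t|=O(t)$. The radial function of $B_{\rho_t}(c_t)$ is then $1+t\bar u+c_t\cdot\xi+O(t^2)$.

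Inside the cone over $U$ the set $E_t$ coincides with $B_1$, because $B_1\subset E_t\subset K$. Restricting \eqref{eq:close} to this cone and dividing by $t$, we find
$$
\frac\beta2\le\int_U\Bigl|\bar u+\frac{c_t}t\cdot\xi\Bigr|\,d\mathcal H^{n-1}\le C(n)\,\eta+O(t).
$$
This is impossible if $\eta$ was chosen with $C(n)\eta<\beta/2$. Thus $v_2=|G_t|$ has the required property for all small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $K$ have one-sided contact, and take $v_2$ from Proposition~\ref{prop:inball}. Suppose that $K$ fails to be non-nested. Then there are volumes $w_m\downarrow v_K$ and sets $E_m\subset F_m$ with $E_m\in\M_K(w_m)$ and $F_m\in\M_K(v_2)$. By Lemma~\ref{lem:compact}, some member of $\M_K(v_2)$ contains a member of $\M_K(v_K)$. The latter is the inball, by the equality case of the isoperimetric inequality. This contradicts the choice of $v_2$.

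\emph{Openness.} Let $K$ be non-nested, with volumes $v_1<v_2$, and let $K_m\to K$. The inradius and the volume are continuous, so $v_{K_m}<v_1<v_2<|K_m|$ for large $m$. If infinitely many $K_m$ had a nested pair of minimizers with these volumes, Lemma~\ref{lem:compact} would produce such a pair in $K$. Hence $K_m$ is non-nested for large $m$.

\emph{Density.} Every convex body can be approximated by polytopes $Q$ in which any $n$ facet normals are linearly independent. Such a polytope has a unique inball. To see this, normalize so that $B_1$ is an inball. Then $\sum\lambda_i\nu_i=0$ for some $\lambda_i>0$ and some unit normals $\nu_i$ of facets tangent to $B_1$. There must be at least $n+1$ of these normals, and they span $\R^n$. If $B_1(c)\subset Q$, then $c\cdot\nu_i\le0$ for every $i$. Hence all these products vanish, and $c=0$.

Let $U_s\subset\Sph$ be the closed cap of angular radius $s$ centered at $\nu_1$, and set
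$$
Q_s:=Q\cap\{p:p\cdot\xi\le1\text{ for all }\xi\in U_s\}.
$$
Since $B_1\subset Q_s\subset Q$, the unique inball of $Q_s$ is $B_1$. Its contact set is the union of $U_s$ and the finite set $\Sph\cap\partial Q$. Thus $Q_s$ has one-sided contact for small $s>0$. Finally $(1+s\diam Q)^{-1}Q\subset Q_s$, so $Q_s\to Q$ as $s\to0$.
\end{proof}

\subsection{Placing one minimizer in a channel}\label{sec:channel}

Let $n\ge3$. We write points as $p=(x,y,z)\in\R^{n-2}\times\R\times\R$. Fix $L\ge4$ and consider the container
$$
C:=\{|x|\le L,\ |y|\le3,\ |z|\le1\}.
$$
We call a convex body $K\subset C$ \emph{admissible} if, for some $s>0$,
\begin{equation}\label{eq:admissible}
K\supset C\cap\{y^2+z^2\le(1+s)^2\}.
\end{equation}
In particular $C$ is admissible, and every admissible body has inradius one.

\begin{proposition}\label{prop:place}
Let $K$ be admissible, let $a=(x_*,0,0)$ with $|x_*|\le L-2$, and let $\eta>0$. Then there are an admissible body $K'\subset K$ with $d_H(K',K)<\eta$ and a volume $v\in(\omega_n,\omega_n+\eta)$ such that
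$$
|E\triangle B_1(a)|<\eta\qquad\text{for every }E\in\M_{K'}(v).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the channel.} Let $\nu=(0,\sin\theta,\cos\theta)$ and $h(x)=3L-|x-x_*|$. The function $h$ is concave, and $L\le h\le3L$ on $C$. For $\tau\ge0$ define the convex body
$$
K_\tau:=K\cap\{|p\cdot\nu|\le1+\tau h(x)\}.
$$
It is admissible if $\tau>0$. Since $|p\cdot\nu|\le1+3\theta$ on $C$, we have $(1+3\theta)^{-1}K\subset K_\tau\subset K$. We fix $\theta>0$ so small that $d_H(K_\tau,K)<\eta$ for every $\tau\ge0$.

Next let $\sigma>0$ be small in terms of $\theta$, $\eta$ and the number $s$ in \eqref{eq:admissible}. By Lemma~\ref{lem:round} we can fix $v\in(\omega_n,\omega_n+\eta)$ such that each $E\in\M_C(v)$ is $\sigma$-round about a point $c=(c_x,c_y,c_z)$. Necessarily $|c_z|\le\sigma$.

Translate one such set by $(-c_x,-c_y,0)$. The result is a member of $\M_C(v)$ contained in $B_{1+2\sigma}\cap C$, and hence in $K_{2\sigma/L}$. Define
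$$
\tau:=\min\{\tau'\ge0:K_{\tau'}\text{ contains a member of }\M_C(v)\}\le\frac{2\sigma}L.
$$
The minimum is attained by Lemma~\ref{lem:compact}. We take $K'=K_\tau$. Then $I_{K'}(v)=I_C(v)$, and so
$$
\M_{K'}(v)=\{E\in\M_C(v):E\subset K'\}.
$$

For the rest of the proof, let $E\in\M_{K'}(v)$ be $\sigma$-round about $c$. From $B_{1-\sigma}(c)\subset K_\tau$ and $\tau h\le6\sigma$ we obtain
\begin{equation}\label{eq:center}
|c_z|\le\sigma,\qquad|c\cdot\nu|\le7\sigma,\qquad|c_y|\le\frac{8\sigma}{\sin\theta}.
\end{equation}
If $p\in\spt E$ and $\pm p\cdot\nu\ge1$, then
$$
|p-c\mp\nu|^2\le(1+\sigma)^2-2(1-7\sigma)+1\le25\sigma.
$$
The same computation applies to the vertical unit vector $e_n$. Thus, for $p\in\spt E$ and $e\in\{\pm\nu,\pm e_n\}$,
\begin{equation}\label{eq:poles}
p\cdot e\ge1\quad\Longrightarrow\quad|p-(c+e)|\le5\sqrt\sigma.
\end{equation}

\emph{Step 2: $\tau$ is positive.} Suppose that $\tau=0$. Then $\spt E$ lies in the closures of both slabs
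$$
U_1=\{|z|<1\},\qquad U_2=\{|p\cdot\nu|<1\}.
$$
Since $\sigma$ is small in terms of $\theta$, \eqref{eq:poles} shows that no point of $\spt E$ lies on both $\partial U_1$ and $\partial U_2$. Hence $\spt E\subset U_1\cup U_2$.

A diffeomorphism that is close to the identity and supported in $U_i$ maps $E$ into $\overline{U_i}\cap B_2(c)$. A rigid motion carries this last set into $C$. Since $P(E)=I_C(v)$, it follows that $E$ is critical in $U_1$ and in $U_2$. The connected open set $U_1\cap U_2$ meets both $E$ and its complement in sets of positive measure, so $P(E;U_1\cap U_2)>0$.

By Lemma~\ref{lem:ball}, $E$ is a ball. This is impossible, because $v>\omega_n$ and $r_C=1$. Therefore $\tau>0$, and $K'$ is admissible.

\emph{Step 3: $E$ lies near the widest point.} Let $\widetilde E=E+(x_*-c_x,0,0)$. Then $\widetilde E\in\M_C(v)$, and $\widetilde E\subset K$ by \eqref{eq:admissible} and \eqref{eq:center}. The translation does not change $p\cdot\nu$.

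Let $p=(x,y,z)\in\spt E$ satisfy $|p\cdot\nu|\ge1$, and let $\tilde x=x+x_*-c_x$. By \eqref{eq:poles} we have $|x-c_x|\le5\sqrt\sigma$. Hence
$$
|p\cdot\nu|-1\le\tau h(x)\le\tau\bigl(3L-|c_x-x_*|+5\sqrt\sigma\bigr),\qquad h(\tilde x)\ge3L-5\sqrt\sigma.
$$
Points with $|p\cdot\nu|\le1$ satisfy the channel constraint for every value of the parameter. We conclude that $\widetilde E\subset K_{\tau'}$, where
$$
\tau'=\tau\,\frac{3L-|c_x-x_*|+5\sqrt\sigma}{3L-5\sqrt\sigma}.
$$
As $\tau$ is positive and minimal, this forces $|c_x-x_*|\le10\sqrt\sigma$. Together with \eqref{eq:center} and the roundness of $E$, it gives $|E\triangle B_1(a)|<\eta$ when $\sigma$ is small.
\end{proof}

\subsection{Prescribing all the positions}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:itinerary}]
After a rigid motion we have $a_j=(x_j,0,0)$. Choose $L\ge4$ with $|x_j|\le L-2$ for all $j$. Fix $\eta_0>0$ so small that a set which is $\frac\varepsilon2$-round about some point, and satisfies $|E\triangle B_1(a)|<\eta_0$, would have its center of roundness close to $a$ if the roundness were fine enough. Precisely, we fix $\sigma,\eta_0\in(0,\varepsilon/2)$ such that
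\begin{equation}\label{eq:upgrade}
\begin{gathered}
\text{if $E$ is $\sigma$-round about some point and }|E\triangle B_1(a)|<\eta_0,\\
\text{then $E$ is $\varepsilon$-round about $a$.}
\end{gathered}
\end{equation}
This is possible because the hypotheses give $|B_1(c)\triangle B_1(a)|\le\eta_0+C(n)\sigma$ for the center $c$ of roundness. Let $\delta=\min\{\varepsilon,\delta(n,1,\sigma)\}$, with the notation of Lemma~\ref{lem:round}.

Say that a convex body $K$ \emph{localizes $v$ at $a$} if $v<|K|$ and $|E\triangle B_1(a)|<\eta_0$ for every $E\in\M_K(v)$. By Lemma~\ref{lem:compact}, for fixed $v$ and $a$ this is an open condition on $K$.

We argue by downward induction. Proposition~\ref{prop:place}, applied to $C$, gives an admissible body $K^N$ that localizes some $v_N\in(\omega_n,\omega_n+\delta)$ at $a_N$. Let $j\ge1$, and suppose that $K^{j+1}$ is admissible and localizes $v_i$ at $a_i$ for all $i>j$. Apply Proposition~\ref{prop:place} to $K^{j+1}$ and $a_j$. We take $\eta<\min\{\eta_0,v_{j+1}-\omega_n\}$, and also so small that the localizations already obtained persist. This gives a volume $v_j\in(\omega_n,v_{j+1})$ and an admissible body $K^j$ that localizes $v_i$ at $a_i$ for all $i\ge j$. In this way we arrive at $K^1$. (If $N=0$, we put $K^1=C$.)

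To place the inball, let $\nu=(0,\sin\theta,\cos\theta)$ with $0<\theta\le1/2$, and set
$$
K^0:=K^1\cap\{|p\cdot\nu|\le1-\theta|x-x_0|^2\}.
$$
This convex body contains $B_1(a_0)$, since $\sqrt{1-t^2}\le1-t^2/2$. If $B_1(c)\subset K^0$, then testing the points $c\pm e_n$ and $c\pm\nu$ gives $c_z=0$, $c\cdot\nu=0$ and $c_x=x_0$. Hence $B_1(a_0)$ is the unique inball, and $K^0$ localizes $v_0=\omega_n$ at $a_0$. Since $K^0\to K^1$ as $\theta\to0$, the other localizations persist for small $\theta$.

Smooth uniformly convex bodies are dense among convex bodies \cite[Section~3.4]{Schneider}. Approximate $K^0$ by such bodies, and rescale them by factors tending to one so that their inradius equals one. A sufficiently close approximation $K$ localizes $v_j$ at $a_j$ for $j=0,\dots,N$, and has diameter at least $6$. By Lemma~\ref{lem:round} every $E\in\M_K(v_j)$ is $\sigma$-round about some point. By \eqref{eq:upgrade} it is $\varepsilon$-round about $a_j$.
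\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disjoint}]
Apply Theorem~\ref{thm:itinerary} with $\varepsilon=1/2$ and $a_j=j(D+3)e_1$.
\end{proof}

\subsection{The obstruction of codimension two}\label{sec:converse}

The idea is that $n$ affinely independent positions force the container to include a flat prism, in which some minimizer can slide.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that the conclusion is false. After relabeling, $a_1,\dots,a_n$ are affinely independent. Let $\Delta_a$ be their convex hull, an $(n-1)$-simplex. Fix $\rho\in(0,1/2)$ such that the barycenter of $\Delta_a$ is at distance more than $4\rho$ from its relative boundary.

Since $a_1\ne a_2$, we have $\liminf\diam K_m>2$. By Lemma~\ref{lem:round} there are numbers $\sigma_m\to0^+$ such that $E_{j,m}$ is $\sigma_m$-round about $a_j$. We fix a large $m$ and omit it from the notation. By convexity,
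\begin{equation}\label{eq:fat}
\Delta_a+B_{1-\sigma}\subset K.
\end{equation}

\emph{Step 1: a thin competitor.} For $e\in\Sph$, let $w(E,e)$ be the essential supremum of $\mathcal H^1(E\cap\ell)$ over the lines $\ell$ parallel to $e$. Put
$$
w:=\min_{1\le j\le n}\ \inf_{e\in\Sph}w(E_j,e)\ge2(1-\sigma),
$$
and let $i$ be an index at which the minimum is attained. Take Steiner symmetrals of $E_i-a_i$ along a minimizing sequence of directions, and rotate each direction to $e_n$. These operations preserve the volume and the $\sigma$-roundness about $0$, and they do not increase the perimeter. In the limit we obtain a set $F$, which is $\sigma$-round about $0$, with
\begin{equation}\label{eq:thin}
F\subset\{|p\cdot e_n|\le w/2\},\qquad|F|=|E_i|,\qquad P(F)\le P(E_i).
\end{equation}

\emph{Step 2: a prism of height $w$.} For every $j\in\{1,\dots,n\}$ and every $e\in\Sph$, the compact convex set $K\cap\overline B_{1+\sigma}(a_j)$ contains $E_j$. It therefore contains a segment of length $w$ parallel to $e$. The squared distance from $a_j$ to the midpoint of this segment is at most $(1+\sigma)^2-w^2/4\le4\sigma$. So the midpoint belongs to $D_j:=\overline B_{2\sqrt\sigma}(a_j)$.

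For $b=(b_1,\dots,b_n)\in D:=D_1\times\dots\times D_n$, let $\Delta_b$ be the convex hull of the points $b_j$. Since $\sigma$ is small, $\Delta_b$ is an $(n-1)$-simplex, and it has a unit normal $e(b)$ that depends continuously on $b$. The set-valued map
$$
\Phi(b):=\bigl\{b'\in D:\ b_j'\pm\tfrac w2e(b)\in K\text{ for }j=1,\dots,n\bigr\}
$$
has nonempty convex values and a closed graph. By Kakutani's fixed point theorem there is $b\in\Phi(b)$. With $e=e(b)$, this means that $K$ contains the right prism
\begin{equation}\label{eq:prism}
\{q+se:\ q\in\Delta_b,\ |s|\le w/2\}.
\end{equation}

\emph{Step 3: sliding.} Let $\bar b$ be the barycenter of $\Delta_b$. For small $\sigma$, the simplex $\Delta_b$ contains the closed $(n-1)$-dimensional ball of radius $2\rho$ about $\bar b$. Let $G$ be the image of $F$ under a rigid motion that sends $0$ to $\bar b$ and the direction $e_n$ to $e$. We claim that
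\begin{equation}\label{eq:slide}
\spt G+t\subset K\qquad\text{whenever }t\perp e,\ |t|\le\rho.
\end{equation}
A point of $\spt G+t$ has the form $p=\bar b+t+q+se$, where $q\perp e$, $|s|\le w/2$ and $|q|^2+s^2\le(1+\sigma)^2$. If $|q|\le\rho$, then $p$ lies in the prism \eqref{eq:prism}. If $|q|>\rho$, the squared distance from $p$ to the point $\bar b+t+\rho q/|q|\in\Delta_b$ is
$$
(|q|-\rho)^2+s^2\le(1+\sigma)^2-\rho^2.
$$
For small $\sigma$ it follows that
$$
\operatorname{dist}(p,\Delta_a)\le\sqrt{(1+\sigma)^2-\rho^2}+2\sqrt\sigma<1-\sigma,
$$
so $p\in K$ by \eqref{eq:fat}. This proves \eqref{eq:slide}.

By \eqref{eq:thin} and \eqref{eq:slide}, $G$ is an isoperimetric set of $K$. Moreover, each point of $\spt G$ is the midpoint of a nondegenerate segment in $K$. Since $K$ is strictly convex, $\spt G$ lies in the interior of $K$. Lemma~\ref{lem:ball}, with $U_1=U_2=\operatorname{int}K$, shows that $G$ is a ball. Its radius is at least one and its closure lies in the interior of $K$. This contradicts $r_K=1$.
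\end{proof}

We end with the consequence for rearrangements. Let $u\ge0$ be a $BV$ function that vanishes outside $K$. The coarea formula bounds its total variation from below by $\int_0^\infty I_K(|\{u>t\}|)\,dt$, where $I_K(0)=0$. When the isoperimetric sets are nested, a rearrangement of $u$ attains this bound. For most bodies it is not even approached.

\begin{corollary}\label{cor:rearrangement}
Let $n\ge3$. For an open and dense set of convex bodies $K\subset\R^n$ there are volumes $v_K<v_1<v_2<|K|$ such that
$$
\inf|Du|(\R^n)>I_K(v_1)+I_K(v_2).
$$
The infimum is taken over all $u\in BV(\R^n;\{0,1,2\})$ that vanish outside $K$ and satisfy $|\{u=2\}|=v_1$ and $|\{u\ge1\}|=v_2$.
\end{corollary}

\begin{proof}
Let $K$ be non-nested, with $v_1,v_2$ as in Definition~\ref{def:nonnested}. By compactness in $BV$ the infimum is attained at some $u$, and
$$
|Du|(\R^n)=P(\{u=2\})+P(\{u\ge1\}).
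$$
The two level sets are nested, so they are not both isoperimetric. The corollary now follows from Theorem~\ref{thm:generic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} F. Alter and V. Caselles, \emph{Uniqueness of the Cheeger set of a convex body}, Nonlinear Anal. \textbf{70} (2009), 32--44.

\bibitem{ACC} F. Alter, V. Caselles and A. Chambolle, \emph{A characterization of convex calibrable sets in $\R^N$}, Math. Ann. \textbf{332} (2005), 329--366.

\bibitem{AG} G. Antonelli and F. Glaudo, \emph{Nonexistence of isoperimetric sets in spaces of positive curvature}, J. Reine Angew. Math. \textbf{812} (2024), 211--228.

\bibitem{DM} M. G. Delgadino and F. Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE \textbf{12} (2019), 1613--1642.

\bibitem{DPG} G. De Philippis and M. Goldman, \emph{A two-point function approach to connectedness of drops in convex potentials}, Comm. Anal. Geom. \textbf{30} (2022).

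\bibitem{FM} A. Figalli and F. Maggi, \emph{On the shape of liquid drops and crystals in the small mass regime}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 143--207.

\bibitem{F} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. (2) \textbf{168} (2008), 941--980.

\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{R} C. Rosales, \emph{Isoperimetric regions in rotationally symmetric convex bodies}, Indiana Univ. Math. J. \textbf{52} (2003), 1201--1214.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

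\bibitem{SZ} E. Stredulinsky and W. P. Ziemer, \emph{Area minimizing sets subject to a volume constraint in a convex set}, J. Geom. Anal. \textbf{7} (1997), 653--677.

\bibitem{LM} \emph{Uniqueness and convexity of liquid drops in the large mass regime}, preprint, arXiv:2612.16779.

\end{thebibliography}

\end{document}
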